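\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Self-trapping of the dipolar Bose polaron at roton softening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an impurity in a quasi two-dimensional dipolar Bose-Einstein condensate whose roton gap $\Delta$ closes, and treat the Fr\"ohlich model to all orders in the coupling by means of upper and lower bounds. The ground state is governed by the ratio $\lambda$ of the static deformation energy to the recoil energy at the roton momentum. For $\Delta\to0$ the polaron energy is given by a universal function of $\lambda$, with a first-order self-trapping transition at a threshold $1\le\lambda_c\le e/2$. Below the threshold the second-order energy is asymptotically exact and the quasi-particle residue tends to one. Above it the residue is exponentially small and the effective mass diverges as a power of $1/\Delta$. At any fixed coupling to the rotons the impurity eventually self-traps. The logarithmic singularities of perturbation theory are then replaced by $E\propto-\Delta^{-1}$, $m^\star\propto\Delta^{-3}$ and $\ln Z\propto-\Delta^{-2}$, for which we obtain the exact prefactors.
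\end{abstract}

\section{Introduction}

A particle that moves through a quantum medium drags along a deformation, and the two together form a polaron \cite{LP}. Ultracold gases allow this object to be probed with tunable interactions \cite{Jorgensen,Hu,Review}. A long-standing question is whether the particle can be trapped by its own deformation. Product states predict such self-trapping in condensates with contact interactions \cite{CT,KB}, whereas the exact ground state of Fr\"ohlich-type models with gapped phonons depends smoothly on the coupling \cite{GL}. A sharp transition is expected when the medium is much slower than the particle \cite{EH}, and self-trapping near critical points has been studied variationally \cite{AK}.

Dipolar condensates offer such a slow degree of freedom. Their spectrum has a roton minimum \cite{Santos,Chomaz} that can be tuned towards zero energy. Following work on three-dimensional gases \cite{Kain}, Pe\~na Ardila and Pohl \cite{AP} calculated the energy, mass and residue of the quasi two-dimensional dipolar polaron to second order in the coupling. They found that the energy diverges at roton softening, called for a strong-coupling theory and raised the possibility of self-localisation. Later studies include coherent-state dynamics \cite{Volosniev}, diffusion Monte Carlo for strictly planar dipoles \cite{DMC} and a variational path integral for one-dimensional supersolids \cite{Simons}. To our knowledge, the true behaviour at the roton instability has not been determined.

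Rigorous strong-coupling results are available for the energy \cite{LT,MS} and mass \cite{BS,Brooks} of polarons in a fixed medium. For regular interactions, Polzer \cite{Polzer} recently obtained the asymptotic residue and determined the mass up to a constant factor, assuming a monotonic dispersion that excludes rotons. Roton softening is a different limit, because the coupling may remain weak while a ring of modes slows down. Here we analyse this limit without a variational approximation. We establish a self-trapping transition, show that it marks the exact end of the validity of the second-order energy of \cite{AP}, and derive the singularities beyond it.

Section \ref{sec:sys} defines the model and states the results. We derive the energy in section \ref{sec:en}, and the mass and residue in section \ref{sec:mass}. Sections \ref{sec:exp} and \ref{sec:con} discuss experimental conditions and open questions.

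\section{The system and its effective Hamiltonian}\label{sec:sys}

We use the model and units of \cite{AP}. The dipoles are perpendicular to a condensate layer of thickness $d$ and areal density $n$. Lengths and energies are measured in $d/\sqrt2$ and $\hbar^2/(m_Bd^2)$. With the boson-impurity mass ratio $\nu=m_B/m_I$, the bare impurity mass is $m=1/(2\nu)$. The planar interactions are \cite{Fischer,AP}
\begin{gather}
U_B=4\sqrt\pi\,[a_B^{(c)}+3a_B^{(d)}f_{\rm d}(k)],\qquad
U_I=2\sqrt\pi(1+\nu)[a_I^{(c)}+3a_I^{(d)}f_{\rm d}(k)],\nonumber\\
f_{\rm d}(k)=\tfrac23-\sqrt\pi\,k\,e^{k^2}{\rm erfc}(k)=-\tfrac13+\int_0^\infty 2t\,e^{-t^2-2kt}\,dt,\label{fd}
\end{gather}
where $a^{(c)}$ and $a^{(d)}$ are scattering and dipolar lengths and $a_B^{(d)}>0$. Omitting the constant mean-field shift, the Fr\"ohlich Hamiltonian for an impurity with position $x$ and momentum $p$ is
\begin{equation}\label{H}
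H=\nu p^2+H_f+V(x),\qquad H_f=\sum_k\omega_ka_k^\dagger a_k,\qquad V(y)=\sum_kv_k(a_ke^{ik\cdot y}+{\rm h.c.}),
\end{equation}
with $\omega_k=|k|\sqrt{q(k)}$, $q=k^2+2nU_B$ and $v_k^2=nk^2U_I^2/(L^2\omega_k)$. (The vertex printed in \cite{AP} is larger by $\sqrt2$, which only rescales the coupling.)

We work in a periodic square of side $L$ with $0<|k|\le\Lambda$. Then $H$ is a Schr\"odinger operator in finitely many variables, with a unique, positive and translation-invariant ground state $\Psi$ of energy $E$. The residue is $Z=|\langle0|\Psi\rangle|^2$, where $|0\rangle$ is the noninteracting ground state. The effective mass is defined by the energy shift $P^2/(2m^\star)+o(P^2)$ under $p\to p+P$.

The limit $L\to\infty$ is always taken first. Our bounds are uniform in large $L$, so they hold for every limit point, and we replace Riemann sums by integrals where convenient. The ratio $a_I^{(c)}/a_I^{(d)}$ is arbitrary at any fixed cutoff above the roton momentum. In the case $a_I^{(c)}=a_I^{(d)}$ for which the energy was evaluated in \cite{AP}, $U_I=O(k^{-2})$ and all bounds are also uniform in $\Lambda$.

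The integral in (\ref{fd}) shows that $q''\ge2$ and $q'(0)<0$. Hence $q$ has a single minimum, at a momentum $k_0>0$ that does not depend on $a_B^{(c)}$. With $\Delta=\omega_{k_0}$ and $\gamma^2=q''(k_0)/2$,
\begin{equation}\label{q}
q(k)=\frac{\Delta^2}{k_0^2}+\gamma^2(k-k_0)^2+O(|k-k_0|^3),\qquad q(k)\ge\frac{\Delta^2}{k_0^2}+(k-k_0)^2 .
\end{equation}
We close the gap by lowering $a_B^{(c)}$, on which $\Delta^2$ depends linearly, and assume $U_I(k_0)\neq0$. A static impurity gains the energy $\mu_k=v_k^2/\omega_k=nU_I^2/(L^2q)$ from mode $k$. The total gain, and its ratio to the recoil energy, are
\begin{equation}\label{S}
S=\sum_k\mu_k\simeq\frac{\alpha}{\Delta},\qquad \alpha=\frac{nk_0^2U_I(k_0)^2}{2\gamma},\qquad \lambda=\frac1h=\frac{S}{\nu k_0^2}.
\end{equation}
Here $\simeq$ means that the ratio tends to one. We write $\asymp$ when it stays between two positive constants.

The results involve the parameter-free variational problem
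\begin{equation}\label{Pek}
\E(h)=\inf_{\|\psi\|=1}(hT-I),\quad T=\int|\nabla\psi|^2,\quad I=\iint|\psi(y)|^2J_0(|y-y'|)|\psi(y')|^2
\end{equation}
on the plane, and the number $\lambda_c=1/h_c=\inf T/I$. Let $\Delta\to0$, and allow the overall strength of $U_I$ to vary so that $\lambda$ has a limit in $(0,\infty]$, denoted by the same letter. We prove the following statements.

\begin{enumerate}
\item[(A)] \emph{At every coupling,}
\begin{equation}\label{A}
E/S\to\E(1/\lambda),\qquad 1\le\lambda_c\le e/2\approx1.36 .
\end{equation}
The function $\E$ vanishes for $\lambda\le\lambda_c$ and is negative for $\lambda>\lambda_c$. Its slope jumps at $\lambda_c$.

\item[(B)] \emph{For $\lambda<\lambda_c$,} we have $Z\to1$, $m^\star=o(1/\Delta)$ and
\begin{equation}\label{B}
E=E^{(2)}+o(\Delta),\qquad E^{(2)}=-\sum_k\frac{v_k^2}{\omega_k+\nu k^2}\simeq-\frac{2\lambda}{\pi}\Delta\ln\frac1\Delta .
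\end{equation}

\item[(C)] \emph{For $\lambda>\lambda_c$,} we have $m^\star\asymp Sk_0^2/\Delta^2$ and $-\ln Z\asymp S/\Delta$. There is a finite universal $\lambda_1$ such that, for $\lambda\ge\lambda_1$,
\begin{equation}\label{C}
m^\star\simeq\big[h\E'(h)-\E(h)\big]\,\frac{Sk_0^2}{2\Delta^2}
\end{equation}
wherever the concave function $\E$ is differentiable, that is, with at most countably many exceptions.

\item[(D)] \emph{For $\lambda\to\infty$, and in particular at any fixed coupling,}
\begin{equation}\label{Dres}
E\simeq-\frac{\alpha}{\Delta},\qquad m^\star\simeq\frac{\alpha k_0^2}{2\Delta^3},\qquad \ln Z\simeq-\frac{2\alpha}{\pi\Delta^2}.
\end{equation}
\end{enumerate}

At fixed coupling, the second-order expressions of \cite{AP} for all three quantities grow only as $\ln(1/\Delta)$. At $\lambda=\lambda_c$ they are still of order $\Delta\ln(1/\Delta)$, so they give no warning of the transition. The energy in (\ref{Dres}), though not the mass or residue, can also be read off from the bounds of \cite{MS}.

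In sections \ref{sec:en} and \ref{sec:mass} we measure momenta in $k_0$ and energies in $S$. Then $H=hp^2+H_f+V(x)$, the weights $\mu_k$ form a probability measure $\mu$ that is isotropic for $L\to\infty$, and the gap is $\eps=\Delta/S\asymp h\Delta$. We keep $\Delta$ itself as the small parameter and write $c,C$ for positive constants independent of it.

By (\ref{q}), the distance from the ring $|k|=1$, in a suitable unit of order $\Delta$, has the limiting distribution $dt/[\pi(1+t^2)]$ under $\mu$, with $\omega_k/\eps\to\sqrt{1+t^2}$. On the annulus $\A=\{||k|-1|\le\sqrt\Delta\}$ we have
\begin{equation}\label{facts}
1-\mu(\A)\le C\sqrt\Delta,\qquad \max_\A\omega_k\le C\sqrt\Delta,\qquad \int_\A\chi\,d\mu=\tfrac12+O(\sqrt\Delta),
\end{equation}
where $\chi_k=\eps^2k^2/\omega_k^2\le1$ tends to $1/(1+t^2)$. For $|k|<1/2$ the density of $\mu$ is $O(\Delta)$.

\section{Calculation of the polaron energy}\label{sec:en}

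We first analyse (\ref{Pek}) and then show that it controls the quantum problem. We repeatedly use the localisation formula $p^2=\sum_j\zeta_jp^2\zeta_j-\sum_j|\nabla\zeta_j|^2$ for a partition $\sum_j\zeta_j^2=1$. Localising the impurity on a length $R$ therefore costs an energy $O(h/R^2)$.

\paragraph{The classical ring problem.}
Let $\av{\cdot}_\circ$ denote the average over unit vectors $\hat k$. For amplitudes with $f(-\hat k)=f(\hat k)^*$ put $\|f\|^2=\av{|f|^2}_\circ$ and
\begin{equation}
V_f(y)=2\av{f(\hat k)e^{i\hat k\cdot y}}_\circ,\qquad \F_h(f)=\|f\|^2+\inf{\rm spec}(hp^2+V_f).
\end{equation}
The potential $V_f$ and its partial derivatives are bounded by $2\|f\|$. It vanishes at infinity, as one sees by expanding it in Bessel functions. If $\hat\rho$ is the Fourier transform of $\rho=|\psi|^2$, then $I=\av{|\hat\rho|^2}_\circ$. Minimising over $f$ at fixed $\psi$ gives $f=-\hat\rho$, so $\inf\F_h=\E(h)$.

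A Gaussian density of variance $s$ per direction has $T=1/(2s)$ and $I=e^{-s}$. This gives $\lambda_c\le e/2$ and $-1\le\E(h)\le-1+\sqrt{2h}$. For the lower bound on $\lambda_c$, replace $\hat\psi$ by $|\hat\psi|$. This preserves $T$, does not decrease $I$ and makes $\hat\rho\ge0$. Expanding $\int|\hat k\cdot\nabla\psi+A\sin(\hat k\cdot y)\psi|^2\ge0$ yields
\[
\int|\hat k\cdot\nabla\psi|^2\ge A\hat\rho(\hat k)-\tfrac12A^2+\tfrac12A^2\hat\rho(2\hat k).
\]
We drop the last term, take $A=\hat\rho(\hat k)$ and average over $\hat k$. The result is $T\ge I$, that is, $\lambda_c\ge1$.

To find the order of the transition, split $|\hat\rho(\hat k)|\le\int|\hat\psi(p)\hat\psi(p+\hat k)|\,d^2p$ into the regions $|p|\le\kappa$, $|p+\hat k|\le\kappa$ and the rest, with $\kappa\le1/2$. The rest contributes at most $T/\kappa^2$. By the Schwarz inequality, the square of each of the other two terms is at most the momentum probability within a distance $\kappa$ of $\pm\hat k$. The angular average of this probability is at most $C\kappa T$. Thus $I\le C(\kappa T+T^2/\kappa^4)$, which together with $I\le1$ gives $I\le CT^{6/5}$.

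A state of negative energy has $hT<I$, and hence $T\ge ch^5$. The slope of $\E$ is the kinetic term $T$ of the minimisers. It therefore stays bounded away from zero as $h\uparrow h_c$, while it vanishes for $h>h_c$.

We also need a compactness property of the usual kind \cite{Lions}:
\begin{quote}
($*$) If $h_j\to h<h_c$ and $\F_{h_j}(f_j)\to\E(h)$, then after translations of the potentials a subsequence of $f_j$ converges in norm to a minimiser of $\F_h$.
\end{quote}
Indeed, the $f_j$ are bounded because $\F_h(f)\ge\|f\|^2-2\|f\|$. Since $\inf V_{f_j}\le\F_{h_j}(f_j)$, we can translate so that $V_{f_j}(0)\le\E(h)/2$. A weak limit $f$ is then nonzero. With $f_j'=f_j-f$, the potential $V_{f_j'}$ tends to zero locally uniformly, while $V_f$ vanishes at infinity. Localising inside and outside a large disc, and using $\|f_j\|^2=\|f\|^2+\|f_j'\|^2+o(1)$, we obtain
\[
\F_{h_j}(f_j)\ge\E(h_j)+\min(\|f\|^2,\|f_j'\|^2)-o(1).
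\]
So $f_j'\to0$, and $f$ is a minimiser by continuity. In particular, the set $\M$ of minimisers whose potential is lowest at the origin is nonempty and compact. For $h=0$ it consists of $f=-1$ alone, with $V_f=-2J_0$.

For small $h>0$ the minimisers remain radial. To see this, take $f\in\M$ and let $\psi>0$ be the ground state in $V_f$, with eigenvalue $\epsilon$. By ($*$), $V_f$ and its derivatives are uniformly close to those of $-2J_0$. In polar coordinates $(r,\phi)$ this gives $V_f-V_f(0)\ge c\min(r^2,1)$, and a Gaussian trial state gives $\epsilon\le V_f(0)+C\sqrt h$. Therefore $V_f-\epsilon\ge\sqrt h$ for $r\ge Ch^{1/4}$, and $V_f-\epsilon\ge-C\sqrt h$ everywhere. The eigenvalue equation implies $\int\rho\,r^6(V_f-\epsilon)\le9h\int\rho\,r^4$. With H\"older's inequality it follows that $\int\rho\,r^6\le Ch^{3/2}$.

Now $I=\sum_l|c_l|^2$ with $c_l=\int\rho J_l(r)e^{-il\phi}$, and $c_{\pm1}=0$ because $\nabla V_f(0)=0$. Let $T_\phi=\int r^{-2}|\partial_\phi\psi|^2$. Integration by parts in $\phi$ gives $|c_l|^2\le T_\phi\int\rho\,r^2J_l^2$ for $|l|\ge2$, and $\sum_{|l|\ge2}J_l^2\le Cr^4$. Averaging $\rho$ over angles thus lowers $I$ by at most $Ch^{3/2}T_\phi$, while it lowers $hT$ by at least $hT_\phi$. Hence $T_\phi=0$ for all $h$ up to some $h_1=1/\lambda_1$. At points of differentiability $T=\E'(h)$, so $\M$ consists of a single constant,
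\begin{equation}\label{b}
f=-b,\qquad V_f=-2bJ_0,\qquad b^2=I=h\E'(h)-\E(h).
\end{equation}
For $h=0$ the same holds with $b=1$.

\paragraph{Freezing the roton field.}
The product of a compactly supported $\psi$ with the optimal coherent state has energy $hT-\int|\hat\rho|^2d\mu$, which tends to $hT-I$. Hence $\limsup E\le\E(h)$. For the lower bound we follow the strategy of Lieb and Thomas \cite{LT}, who localise the particle and keep only the modes that it can resolve.

Introduce the commuting coordinates $\varphi_k=\omega_k(a_k+a_{-k}^\dagger)/(2v_k)$ on $\A$, with the norm $\|\varphi\|^2=\sum\mu_k|\varphi_k|^2$. They define the roton part of the potential and a filtered version of it,
\begin{equation}
V[\varphi](y)=2\sum_\A\mu_k\varphi_ke^{ik\cdot y},\qquad F=F[\varphi]=2V[\chi\varphi].
\end{equation}
The filtered field will be needed for the mass. Let $\ell=\Delta^{-1/10}$ and let $D$ be a disc of radius $5\ell$. We construct a ring amplitude $f$, depending linearly on $\varphi$, such that for $x\in D$
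\begin{equation}\label{freeze}
H_f+V(x)\ge(1-C\Delta^{2/5})\|f\|^2+V_f(x)+cw^2-C\Delta^{1/10},\qquad w=\sup_D|F-V_f| .
\end{equation}

Completing the square shows that the modes outside $\A$ contribute at least $-C\sqrt\Delta$. In real orthonormal coordinates $\varphi_j$, the remaining field energy is $\sum_jA_j^\dagger A_j$ with $A_j=\varphi_j+\frac12\omega_j\partial_j$. For any real symmetric matrix $0\le K\le1$,
\begin{equation}\label{K}
\sum_jA_j^\dagger A_j\ge\sum_{ij}K_{ij}A_i^\dagger A_j\ge(\varphi,K\varphi)-\tfrac12{\rm Tr}(\omega K),
\end{equation}
where the last step drops a positive term with two derivatives.

Define $G$ by $(\varphi,G\varphi)=\|V[\varphi]\|_{H^2(D)}^2+\|F[\varphi]\|_{H^2(D)}^2$, using Sobolev norms. Then ${\rm Tr}\,G\le C\ell^2$. We choose $K=\min(\ell G,1)$, for which ${\rm Tr}(\omega K)\le C\ell^3\sqrt\Delta=C\Delta^{1/5}$. Split $\varphi=\xi+\xi'$, where $\xi$ belongs to the eigenvalues of $G$ above $1/\ell$. Sobolev's inequality gives
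\[
(\varphi,K\varphi)\ge\|\xi\|^2+c\ell w'^2,\qquad w'=\sup_D\big(|V[\xi']|+|F[\xi']|\big).
\]
Half of the last term absorbs the potential $V[\xi']\ge-w'$, at a cost $C/\ell$.

Next, extend $\xi$ as a constant over each cell of the momentum lattice. Let $f(\hat k)$ be its integral along the ray $\hat k$ with the radial weight of $\mu$, restricted to $\A$. Then $\xi=f/\mu(\A)+\xi_\perp$ is an orthogonal decomposition, and $\|\xi\|^2\ge\|f\|^2+\|\xi_\perp\|^2$. Put the origin at the centre of $D$, so that $|e^{ik\cdot y}-e^{i\hat k\cdot y}|\le C\Delta^{2/5}$ for $k\in\A$ and $y\in D$. With (\ref{facts}) we get on $D$
\[
|V[\xi]-V_f|\le C\Delta^{2/5}\|\xi\|,\qquad |F[\xi]-V_f|\le C\|\xi_\perp\|+C\Delta^{2/5}\|\xi\| .
\]
In particular $w^2\le C(w'^2+\|\xi_\perp\|^2+\Delta^{4/5}\|\xi\|^2)$. Adding these estimates proves (\ref{freeze}).

The right side of (\ref{freeze}) contains no field derivatives, so it can be minimised at fixed $\varphi$. It is positive for $\|f\|>3$, and for $\|f\|\le3$ the prefactor of $\|f\|^2$ may be replaced by one. Localising the impurity on the length $\ell$ then gives
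\begin{equation}\label{low}
E\ge\E(h)-C\Delta^{1/10},
\end{equation}
uniformly for bounded $h$. This completes the proof of (A). The energy bounds used only isotropy and the first two estimates in (\ref{facts}). They therefore remain valid if $\omega_k$ or $v_k$ is multiplied by a radial factor between two positive constants.

\paragraph{Below the threshold.}
Let $\lambda<\lambda_c$, so that $\eps\asymp\Delta$. Choose $s>0$ with $(1-s)^2h>h_c$ and apply (\ref{low}) to $H-s(hp^2+H_f)$. Since $E\le0$, we obtain
\begin{equation}\label{apriori}
p^2+H_f\le C(H-E+\Delta^{1/10}).
\end{equation}
This is far coarser than (\ref{B}), but it can be improved by dressing the impurity as in \cite{LLP}. Put $\beta_k=v_k/(\omega_k+hk^2)$ and
\[
\tilde a_k=a_k+\beta_ke^{-ik\cdot x},\qquad B=\sum_kk\beta_ke^{ik\cdot x}a_k=\sum_kk\beta_ke^{ik\cdot x}\tilde a_k,\qquad \tilde p=p-B-B^\dagger .
\]
The operators $x,\tilde p,\tilde a_k$ are unitarily equivalent to $x,p,a_k$. With $\tilde H_f=\sum\omega_k\tilde a_k^\dagger\tilde a_k$, direct substitution gives
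\begin{equation}\label{dress}
H=E^{(2)}+\tilde H_f+h\tilde p^2+h\big(2\tilde p\cdot B+2B^\dagger\!\cdot\tilde p+B^2+B^{\dagger2}+2B^\dagger\!\cdot B\big).
\end{equation}
The dressed vacuum shows that $E\le E^{(2)}$. The asymptotic form of $E^{(2)}$ in (\ref{B}) follows by inserting (\ref{q}).

Set $\sigma^2=\Delta\ln(1/\Delta)$. We have $|k|\beta_k\le Cv_k$, $\omega_kk^2\beta_k^2\le Cv_k^2$ and $\sum v_k^2\le C\sigma^2$. Consequently $B^\dagger\!\cdot B$ is bounded by both $CH_f$ and $C\tilde H_f$, and $B\cdot B^\dagger\le B^\dagger\!\cdot B+C\sigma^2$. From now on $\av{\cdot}$ is the expectation in $\Psi$. For $Q=\av{\tilde H_f+h\tilde p^2}$, equation (\ref{dress}) gives
\begin{equation}\label{Q}
Q+|E-E^{(2)}|\le C\|B\Psi\|\,(Q+\sigma^2)^{1/2}.
\end{equation}

It remains to show that $B\Psi$ is small. A commutator gives
\[
(H-E+\omega_k)\tilde a_k\Psi=-2h\beta_ke^{-ik\cdot x}\,k\cdot p\,\Psi .
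\]
By (\ref{apriori}), $\tilde p^2\le C(H-E+\Delta^{1/10})$. Using $\|p\Psi\|^2\le C(Q+\sigma^2)$ and the Schwarz inequality, we find
\[
\av{\tilde p^2\tilde H_f}=\sum_k\omega_k\|\tilde p\,\tilde a_k\Psi\|^2\le C\sigma Q^{1/2}\|p\Psi\|+C\Delta^{1/10}Q\le C\Delta^{1/10}(Q+\sigma^2).
\]
Split $\Psi=\Psi_<+\Psi_>$ according to whether $|\tilde p|\le\kappa$ or not. Then $\|B\Psi_>\|^2\le C\kappa^{-2}\av{\tilde p^2\tilde H_f}$.

For the other part, divide the $k$ plane into squares of side $\kappa$ and write $B=\sum_jB_j$ accordingly. In $B_j\Psi_<$ the momentum $\tilde p$ lies within $\kappa$ of square $j$, so each of these vectors is orthogonal to all but a bounded number of the others. Each square has $\mu$-weight at most $C\kappa$. Therefore
\[
\|B\Psi_<\|^2\le C\sum_j\|B_j\Psi_<\|^2\le C\kappa Q .
\]
Physically, a slow impurity cannot absorb rotons from different parts of the ring coherently. With $\kappa=\Delta^{1/30}$, the right side of (\ref{Q}) is at most $C\Delta^{1/60}(Q+\sigma^2)$. Hence
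\begin{equation}\label{Qsmall}
Q+|E-E^{(2)}|\le C\Delta^{1/60}\sigma^2=o(\Delta),
\end{equation}
which proves (\ref{B}).

\section{Effective polaron mass and quasi-particle residue}\label{sec:mass}

The mass has a variational characterisation, familiar from its interpretation as an inverse diffusion constant \cite{KV,Spohn}. For a real function $Y$ of the impurity and field coordinates, let
\[
\Gamma(Y)=\sum_k\omega_k\big|[a_k,Y]\big|^2 .
\]
This is a weighted squared gradient with respect to the field. Since $H\Psi=E\Psi$,
\begin{equation}\label{gs}
\langle Y\Psi|H-E|Y\Psi\rangle=\av{h|\nabla_xY|^2+\Gamma(Y)} .
\end{equation}
Under $p\to p+P$, with $P$ along the first axis, the ground state changes to first order into $(1+iPY)\Psi$. Here $Y$ is real and invariant under joint translations of impurity and field. Second-order perturbation theory in $P$ is therefore equivalent to
\begin{equation}\label{var}
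\frac1{2m^\star}=\inf_Y\av{h|\nabla_xX|^2+\Gamma(X)},\qquad X=x_1+Y .
\end{equation}
One may think of $X$ as a trial position of the polaron.

\paragraph{Upper bound on the mass.}
Let $N_k=\av{a_k^\dagger a_k}$. Translation invariance of $Y$ gives
\[
|\av{\partial_1Y}|=\Big|\sum_kk_1\av{[a_k^\dagger a_k,Y]}\Big|\le2\Big(\sum_k\frac{k_1^2N_k}{\omega_k}\Big)^{1/2}\av{\Gamma(Y)}^{1/2}.
\]
Applying the Schwarz inequality to $1=\av{\partial_1X}-\av{\partial_1Y}$ and using the square symmetry, we obtain from (\ref{var})
\begin{equation}\label{mup}
m^\star\le\frac1{2h}+\sum_k\frac{k^2N_k}{\omega_k}=\frac1{2h}+\frac1{\eps^2}\sum_k\chi_k\omega_kN_k .
\end{equation}

Suppose first that $\lambda<\lambda_c$. For $|k|\ge1/2$ we have $\omega_k\ge c\Delta$, so by (\ref{Qsmall}) these modes contain at most $CQ/\Delta+C\sigma^2=o(1)$ quanta. For $|k|<1/2$, the relation $(H-E+\omega_k)a_k\Psi=-v_ke^{-ik\cdot x}\Psi$ gives $N_k\le v_k^2/\omega_k^2$, which sums to $O(\Delta)$. Thus $\sum N_k\to0$ and $Z\ge1-\sum N_k\to1$. Since $k^2/\omega_k\le C/\Delta$, equation (\ref{mup}) also gives $m^\star=o(1/\Delta)$. This completes (B).

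For $\lambda>\lambda_c$, replace $\omega_k$ by $(1-s\chi_k)\omega_k$ with small $s>0$. The total weight of $\mu$ then tends to $(1-s)^{-1/2}$. By (A), the new ground-state energy $E_s$ tends to $(1-s)^{-1/2}\E(h\sqrt{1-s})$. The variational principle gives $s\sum\chi_k\omega_kN_k\le E-E_s$, so $m^\star\le C/\eps^2$. In the situation of (\ref{b}), letting $s\to0$ after $\Delta\to0$ yields
\begin{equation}\label{mup2}
\limsup\eps^2m^\star\le b^2/2 .
\end{equation}

\paragraph{Lower bound on the mass.}
Let $\lambda>\lambda_c$ and abbreviate $\E=\E(h)<0$. We choose $X$ as the centre of the potential well, in the spirit of the field centre used in \cite{BS}. The field $F$ is suited to this because it is slow:
\[
\Gamma(F(y))=4\eps^2\int_\A k^2\chi\,d\mu\le C\eps^2 .
\]
Configurations without a clear centre must, however, have a probability far below $\eps^2$. We establish this first.

The distance of a configuration from the self-trapped ones is measured by
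\begin{equation}
\D=\inf_{f\in\M,\,z}\left\{\frac{|z-x|}{\ell}+\sup_y\left[\min\big(1,|F(y)-V_f(y-z)|\big)-\Big(\frac{|y-x|}{\ell}-3\Big)_+\right]\right\}.
\end{equation}
Only points with $|y-x|\le4\ell$ affect the supremum. Infima and suprema preserve Lipschitz bounds, so $|\nabla_x\D|\le2/\ell$ and $\Gamma(\D)\le C\eps^2$.

Fix $0<\eta<|\E|/20$. We claim that $H-E\ge c_\eta>0$ on wave functions supported in $\{\D\ge\eta\}$. Localise the impurity to discs of radius $\ell$, apply (\ref{freeze}) on the concentric discs $D$ and fix the field. There are three cases.
\begin{enumerate}
\item[(i)] If $w\ge\eta/4$, the energy is at least $\E+c\eta^2-o(1)$.
\item[(ii)] If $f$ has distance at least $\eta/8$ from every translate of $\M$, then by ($*$) the energy exceeds $\E$ by a fixed amount.
\item[(iii)] Otherwise there are $f_*\in\M$ and $z$ with $|V_f(y)-V_{f_*}(y-z)|<\eta/4$ everywhere, and $\D\le|z-x|/\ell+\eta/2$. The support condition forces $|x-z|\ge\eta\ell/2$. As $\M$ is compact, $V_{f_*}(x-z)\to0$ uniformly there. The energy is then at least $-\eta/4-o(1)>\E/2$.
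\end{enumerate}
Since $E\to\E$, the claim follows.

Now divide $[\eta,2\eta]$ into $J$ equal steps with end points $\eta_j$. In (\ref{gs}), take the function of $\D$ that rises linearly from zero at $\eta_{j-1}$ to one at $\eta_j$. Because $\eps^2\le Ch/\ell^2$, the ground-state probabilities obey
\[
{\rm Prob}(\D\ge\eta_j)\le C_{J,\eta}\,\frac{h}{\ell^2}\,{\rm Prob}(\D\ge\eta_{j-1}).
\]
Iteration gives, for every $J$,
\begin{equation}\label{prob}
{\rm Prob}(\D\ge2\eta)\le C_{J,\eta}\,(h/\ell^2)^J .
\end{equation}

Let $\theta(s)\ge0$ be smooth, bounded together with its derivatives, and positive exactly for $s<\E/2$. Let $\zeta(y)$ be a smooth cutoff that falls from one at $|y|=\ell$ to zero at $|y|=2\ell$. Our trial position is
\begin{equation}
X=x_1+\frac{\int(y_1-x_1)\,\zeta(y-x)\,\theta(F(y))\,d^2y}{\max\{c_0,\int\zeta(y-x)\,\theta(F(y))\,d^2y\}},
\end{equation}
with a small constant $c_0>0$. For every configuration, $|\nabla_xX|\le C\ell^2$ and $\Gamma(X)\le C\ell^6\eps^2$. By (\ref{prob}) with $J=14$, the region $\D\ge2\eta$ contributes $o(\eps^2)$ to (\ref{var}).

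If $\D<2\eta$, there are $f\in\M$ and $z$ with $|z-x|<2\eta\ell$ such that $|F(y)-V_f(y-z)|<2\eta$ for $|y-x|\le3\ell$. In this region $\theta(F)$ is supported within a fixed distance $R$ of $z$, where $\zeta=1$. Its integral exceeds $2c_0$ for a suitable $c_0$, since $V_f(0)\le\E$ and $\nabla V_f$ is bounded. Hence
\[
X=\frac{\int y_1\theta(F)}{\int\theta(F)},\qquad \nabla_xX=0,
\]
with integrals over $|y-z|\le R$. On this disc the functional derivative $g=\delta X/\delta F=(y_1-X)\theta'(F)/\int\theta(F)$ is bounded, and it vanishes elsewhere. With $\hat g(k)=\int g(y)e^{ik\cdot(y-z)}d^2y$ and (\ref{facts}),
\begin{equation}\label{GX}
\Gamma(X)=4\eps^2\int_\A k^2\chi\,|\hat g|^2d\mu=2\eps^2\big[\av{|\hat g|^2}_\circ+o(1)\big]\le C\eps^2 .
\end{equation}
Thus $m^\star\ge c/\eps^2$ for every $\lambda>\lambda_c$.

In the situation of (\ref{b}) we can evaluate the constant. Take $z=0$. Up to $O(\eta)$, $g$ equals $g_*=y_1\theta'(V_f)/\int\theta(V_f)$, and symmetry gives $\hat g_*(\hat k)=iA\hat k_1$ for some number $A$. Integration by parts gives $\int g_*\partial_1V_f=-1$. The same integral equals $bA$, because $V_f=-2b\av{e^{i\hat k\cdot y}}_\circ$. So $\av{|\hat g_*|^2}_\circ=1/(2b^2)$. Inserting (\ref{GX}) into (\ref{var}) and letting $\eta\to0$ after $\Delta\to0$, we find
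\begin{equation}
\liminf\eps^2m^\star\ge b^2/2,
\end{equation}
which matches (\ref{mup2}). Restoring the mass unit $k_0^2/S$ proves the statements on the mass in (C) and (D).

\paragraph{The residue.}
Feynman's formula \cite{Feynman} expresses $\mathcal G(\tau)=\langle0|e^{-\tau H}|0\rangle$ as an average over Brownian paths,
\[
\mathcal G(\tau)=\mathbb E\exp\int_{0<s<t<\tau}W(x_t-x_s,t-s)\,ds\,dt,\qquad W(x,t)=\sum_kv_k^2e^{-\omega_kt}\cos(k\cdot x).
\]
We have $W(x,t)\le W(0,t)$ and $\mathcal G(\tau)\ge Ze^{-E\tau}$, and the latter becomes an asymptotic equality for $\tau\to\infty$.

Bound the interaction between the two halves of a path by $W(0,t)$. The halves then become independent, and $\mathcal G(2\tau)\le\mathcal G(\tau)^2\exp\int d\mu/\omega$. For $\tau\to\infty$ this gives the lower bound below, which also appears in \cite{Polzer}. Bounding the whole exponent by its value at $x=0$ gives the upper bound, for every $\tau$:
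\begin{equation}
-\int\frac{d\mu}{\omega}\le\ln Z\le\tau(1+E)-\int\frac{1-e^{-\omega\tau}}{\omega}\,d\mu .
\end{equation}
We set $\tau=u/\eps$ and let $\Delta\to0$. The region $|k|<1/2$ is negligible, and elsewhere $\eps/\omega$ is bounded. Hence
\begin{equation}\label{Z}
-\frac2\pi\le\liminf\eps\ln Z\le\limsup\eps\ln Z\le\inf_{u>0}\left[u(1+\E)-\frac1\pi\int_{-\infty}^\infty\frac{1-e^{-u\sqrt{1+t^2}}}{(1+t^2)^{3/2}}\,dt\right].
\end{equation}
For small $u$ the bracket is $u\E+o(u)$, so the infimum is negative whenever $\lambda>\lambda_c$. For $\lambda=\infty$ we have $\E=-1$, and $u\to\infty$ gives $-2/\pi$, which matches the lower bound. This completes (C) and (D).

\section{Relation to experiments}\label{sec:exp}

In the original units, equations (\ref{S}) and (\ref{A}) place the onset of self-trapping at the gap
\begin{equation}\label{Dc}
\Delta_c\simeq\frac{nU_I(k_0)^2}{2\nu\gamma\lambda_c}
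\end{equation}
for weak coupling. Only the interaction at the roton momentum enters. The ultraviolet cutoff drops out, and the sign of the interaction is irrelevant. The transition can thus be crossed by tuning the boson-boson scattering length alone. In the spectroscopy used in \cite{Jorgensen,Hu}, it would appear as a rapid downward shift of the ground-state line together with a collapse of its weight. At nonzero $\Delta$ we expect a crossover that sharpens as $\Delta$ decreases.

Our results are statements about the Fr\"ohlich model, and the following estimate of its range is heuristic. The model neglects interactions among rotons, which become important close to the instability \cite{Boudjemaa}. Up to numerical factors, the self-trapped state modulates the density by $\delta n/n\sim S/(nU_I)\sim\sqrt{S/(n\Delta)}$. The cubic energy $n(\delta n/n)^3$ is small compared with $S$ if $n\Delta^3\gg S$. The Hamiltonian (\ref{H}) depends on the density only through $nU_B$ and $nU_I^2$, so this condition can be met at any $\Delta$ and $\lambda$ by increasing $n$ with these products fixed. At a given density, the power laws (\ref{Dres}) describe an intermediate range of gaps and are eventually cut off.

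For orientation, take the dysprosium parameters $n=125$, $a_B^{(d)}=0.007$ and $\nu=1$ of \cite{AP}, with $a_I^{(c)}=a_I^{(d)}=a$. Equation (\ref{fd}) gives $k_0\approx1.8$, $\gamma\approx1.8$ and $U_I(k_0)\approx2.4a$, so that $\lambda\approx2\times10^2a^2/\Delta$. For $a=0.06$, equation (\ref{Dc}) gives $\Delta_c\approx0.6$, about a fifth of the recoil energy. These values are not deep in the asymptotic regime, and anharmonic corrections need not be small. Higher densities and heavier impurities are more favourable.

\section{Conclusions}\label{sec:con}

We have determined how the dipolar Fr\"ohlich polaron behaves as the roton softens. Its energy follows a universal variational problem with a Bessel kernel, which has a first-order transition when the deformation energy is between $1$ and $e/2$ times the recoil energy. The second-order energy of \cite{AP} is asymptotically exact throughout the weak-coupling side. On the other side the impurity is self-trapped, and at fixed coupling its energy, mass and residue obey (\ref{Dres}).

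Some points remain open. We have bracketed $\lambda_c$ but not computed it. Below the threshold we expect $m^\star\to m$, but have shown only $m^\star=o(1/\Delta)$. For $\lambda_c<\lambda<\lambda_1$ we have the order of the mass, and (\ref{C}) would extend to this range if the minimisers of (\ref{Pek}) were shown to be radial there. At finite $\lambda>\lambda_c$ the coefficient of $\ln Z$ is only bounded, by (\ref{Z}). Beyond the Fr\"ohlich model, it would be interesting to learn whether the Bessel-shaped deformation around the impurity can nucleate a droplet crystal.

\end{document}
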